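\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\overline{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\bb}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Genus-Zero Mirror Principle In The Chow Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We lift the genus-zero mirror principle for a split concavex bundle on $\pro^n$ from intersection numbers to algebraic cycles. The convex part cuts out a complete intersection $X$, and marked stable maps define cycles on the powers of $X$. If the equations of $X$ have degree at least $l$, one explicit hypergeometric series computes all these cycles on $X^{l+1}$ modulo rational equivalence, in every degree, with descendants and with any number of further hyperplane insertions. On each higher power, finitely many explicitly bounded degrees determine all the others. The bound $l+1$ cannot be raised in general. For Calabi-Yau $X$, the fundamental period is the coefficient of the small diagonal in the three-point cycle.
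\end{abstract}

\section{Introduction}

Let $V=V^+\oplus V^-$ be a concavex bundle on $\pro^n$, with
\[
V^+=\bigoplus_{i=1}^r\cO(l_i),\qquad V^-=\bigoplus_i\cO(-k_i),\qquad l_i,k_i>0,\quad r\ge1 .
\]
Let $\iota:X\hookrightarrow\pro^n$ be a smooth complex complete intersection of positive dimension cut out by a section of $V^+$. Write $h$ for the hyperplane class and put $l=\min l_i$. On the space of genus zero stable maps $\varphi:C\to\pro^n$ of degree $d>0$ there are bundles $V_d^+$ and $V_d^-$ with fibers $H^0(C,\varphi^*V^+)$ and $H^1(C,\varphi^*V^-)$. The mirror principle of Lian, Liu and Yau \cite{LLY} concerns the numbers
\begin{equation}\label{numbers}
\int_{\M_{0,m+1}(\pro^n,d)}\mathrm{Euler}(V_d^+\oplus V_d^-)\prod_{k=0}^m ev_k^*h^{c_k}.
\end{equation}
By \cite{KKP} they are multidegrees of cycles on $X^{m+1}$. We study the cycles themselves, in the Chow group with rational coefficients:
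\begin{equation}\label{cycles}
(ev_0,\dots,ev_m)_*\Big(\mathrm{Euler}(V_d^-)\prod_{k=0}^{m+s}\psi_k^{a_k}\prod_{k>m}ev_k^*h^{c_k}\cap[\M_{0,m+s+1}(X,d)]^{\vir}\Big).
\end{equation}
We call the markings $0,\dots,m$ \emph{recorded}. These cycles are Gromov-Witten correspondences in the sense of \cite{BM,Be}.

The numbers (\ref{numbers}) are well understood. After the mirror theorems of \cite{Gi1,LLY}, Cherveny \cite{Ch} extended Euler data to one and two markings; see also \cite{PZ}. Zinger \cite{Zi} found formulas for any number of markings when $V^-=0$ and $\sum l_i\le n+1$. Hypergeometric descriptions with no bound on the degrees are given in \cite{CG,Ir,CK,Gi3}. For cohomology classes of $X$ that do not come from $\pro^n$ there are Hu's reconstruction results \cite{Hu} and the algorithm of \cite{ABPZ}.

All of this work is cohomological. The explicit formulas modulo rational equivalence that we know of concern lines. Voisin \cite{Vo} related the cycle of triples of points on lines of a Calabi-Yau hypersurface to the small diagonal. Fu \cite{Fu} extended her relation to Calabi-Yau complete intersections and to hypersurfaces of general type. Here we treat all degrees and all descendants, with no condition on $\sum l_i+\sum k_i$.

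Section 2 sets up Givental's cone for Chow groups and recalls Gathmann's relation between spaces of relative maps. Section 3 contains the main step, a quantum Lefschetz theorem that uses pushforward as well as restriction and so allows arbitrary cycles on the hypersurface as insertions. Section 4 builds the hypergeometric data, and Section 5 proves the mirror theorems. In Section 6 we deduce the following two statements.
\begin{itemize}
\item With at most $l+1$ recorded markings, every cycle (\ref{cycles}) is computed by the explicit series (\ref{explicit}).
\item With $m+1$ recorded markings, $m$ arbitrary, the only further input for general $X$ consists of cycles of degree $d<m/l$, on $X$ and on the complete intersections given by its first few equations.
\end{itemize}
The nonequivariant limits of the mirror theorems of \cite{Ch} are the special case in which one takes multidegrees and allows two markings in total. We work nonequivariantly because the torus does not act on $X$.

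Section 7 gives applications. Let $X$ be Calabi-Yau, with fundamental period $I_0(q)$ and mirror map $Q=Q(q)$. Up to terms in which a power of $h$ splits off, we find
\[
\sum_{d\ge0}Q^d\,ev_*[\M_{0,3}(X,d)]^{\vir}\equiv I_0(q)\,\Delta_{123}\qquad\text{in }A_*(X^3),
\]
where $\Delta_{123}$ is the small diagonal. In cohomology this congruence says nothing. Its degree one term is the relation of Voisin and Fu, read modulo such terms. We also show that for $l=2$ and $l=3$ a cycle with $l+2$ recorded markings need not be a polynomial in hyperplane classes and diagonals. We do not determine whether this also happens for each $l\ge4$.

\section{Preliminaries}

\subsection{Gromov-Witten Operations on Chow Groups}

Fix a smooth projective variety $S$, which serves only as a space of parameters. For a smooth projective $Y\subset\pro^n$ put $A_Y=A^*(S\times Y)_\Q[\lambda]$. All maps act as the identity on $S$. A class is \emph{ambient} if it is restricted from $A_{\pro^n}$.

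We call the marking $p_0$ of $\M_{0,m+1}(Y,d)$ the \emph{root}. Write $c_\lambda(E)=\sum_j\lambda^{\mathrm{rk}E-j}c_j(E)$, let $\pi$ be the universal curve, and set
\[
e_d=c_\lambda\big(R^1\pi_*(\varphi^*V^-(-p_0))\big).
\]
The sheaf is locally free because the corresponding $H^0$ vanishes. The class $e_d$ pulls back under forgetting any marking other than the root. If $C=C'\cup_pC''$ with $p_0\in C'$, there is an exact sequence
\[
0\to\varphi^*V^-|_{C''}(-p)\to\varphi^*V^-(-p_0)\to\varphi^*V^-|_{C'}(-p_0)\to0 .
\]
Hence $e_d$ is multiplicative on boundary strata, each piece being rooted at its special point nearest to $p_0$. For $d>0$ we have
\begin{equation}\label{twist}
e_d=ev_0^*c_\lambda(V^-)\cdot c_\lambda(V_d^-).
\end{equation}

For $\gamma_1,\dots,\gamma_m\in A_Y[z]$ define
\begin{equation}\label{bracket}
\langle\gamma_1,\dots,\gamma_m\rangle_d=ev_{0*}\Big(\frac{e_d\prod_k ev_k^*\gamma_k(-\psi_k)}{z-\psi_0}\cap[S]\times[\M_{0,m+1}(Y,d)]^{\vir}\Big).
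\end{equation}
This lies in $z^{-1}A_Y[z^{-1}]$, and we set it to zero in the unstable cases. Our $z$ is the $-\hbar$ of \cite{Ch}.

\subsection{Givental's Cone}

Let $\Lambda=\Lambda_0[[q,\epsilon]]$, where $\epsilon$ is a finite list of variables and $\Lambda_0$ is $\Q$ or a ring of (Laurent) polynomials in auxiliary variables. Put $\m=(q,\epsilon)$ and
\[
\cH_Y=(A_Y\otimes\Lambda_0)[z,z^{-1}][[q,\epsilon]].
\]
For $f\in\cH_Y$ we write $f_\mu$ for the coefficient of a monomial $\mu$ in $q,\epsilon$, and $\Res f$ for the coefficient of $z^{-1}$. We write $f=[f]_++[f]_-$, where the \emph{polynomial part} $[f]_+\in\cH_Y^+$ collects the nonnegative powers of $z$. For $t\in\m\cH_Y^+$ set
\[
\bb{\gamma_1,\dots,\gamma_k}=\sum_{d,m}\frac{q^d}{m!}\langle\gamma_1,\dots,\gamma_k,\underbrace{t,\dots,t}_{m}\rangle_d,
\]
\[
J_Y(t)=z+t+\bb{\ },\qquad dJ(\gamma)=\gamma+\bb{\gamma}.
\]

\begin{definition}
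The \emph{cone} $\cL_Y$ is the set of all $J_Y(t)$. Its tangent space at $f=J_Y(t)$ is $T_f=dJ(\cH_Y^+)$.
\end{definition}

Points of $\cL_Y$ and vectors of $T_f$ are determined by their polynomial parts. More precisely, for $f\in\cL_Y$ the class $[f_\mu]_-$ depends only on the $[f_\nu]_+$ with $\nu$ a proper divisor of $\mu$.

The next two lemmas are standard in cohomology \cite{Gi2,CCIT,Gi3}. We give proofs that avoid the K\"unneth formula. They use only the properties of virtual classes proved in \cite{Be}.

\begin{lemma}\label{tangent}
Let $f\in\cL_Y$. Then $f/z\in T_f$ and $zT_f\subset T_f$. If $\partial$ is a continuous derivation of $\Lambda$ with $\partial\m\subset\m$ and $\partial q=aq$, $a\in\Q$, then $(z\partial+ah)T_f\subset T_f$.
\end{lemma}

\begin{proof}
The class $\psi_0+\psi_1$ is the sum of the boundary divisors separating $p_0$ from $p_1$ \cite{LP}. The class $\psi_0$ is the sum of those separating $p_0$ from both $p_1$ and $p_2$. By the splitting axiom,
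\begin{equation}\label{trr}
z\,dJ(\gamma)=dJ\big(z\gamma+\Res\bb{\gamma}\big),\qquad z\bb{\gamma,\gamma'}=dJ\big(\Res\bb{\gamma,\gamma'}\big).
\end{equation}
The string and divisor equations read
\[
\frac fz=dJ\big(1+[t/z]_+\big),\qquad \frac{hf}z+\sum_{d,m}\frac{d\,q^d}{m!}\langle t,\dots,t\rangle_d=dJ\big(h+[ht/z]_+\big).
\]
This proves the first two claims. Differentiating the divisor equation in the direction $\gamma$ gives
\[
(z\partial+ah)\,dJ(\gamma)=z\,dJ\big(\partial\gamma+a[h\gamma/z]_+\big)+z\bb{\gamma,\ \partial t+ah+a[ht/z]_+},
\]
which lies in $T_f$ by (\ref{trr}).
\end{proof}

\begin{lemma}\label{flow}
Let $P$ be a series in $q,\epsilon$ without constant term. Suppose its coefficients are polynomials over $A^*(S)[\lambda]\otimes\Lambda_0$ in $z$ and in operators $z\partial+ah$ as above. Then $e^{P/z}\cL_Y\subset\cL_Y$.

Modulo $q$, the series $ze^{y/z}$ lies on $\cL_Y$ for every $y\in\m\cH_Y^+$, with tangent space $e^{y/z}\cH_Y^+$.
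\end{lemma}

\begin{proof}
Starting from a given $t(0)$, solve $dt/d\sigma=[PJ_Y(t)/z]_+$ order by order in $\m$. Each coefficient of the solution is a polynomial in $\sigma$. By Lemma \ref{tangent}, $dJ_Y(t)/d\sigma$ and $PJ_Y(t)/z$ are both tangent vectors. They have the same polynomial part, so they are equal. Hence $J_Y(t(1))=e^{P/z}J_Y(t(0))$.

In degree zero all evaluation maps coincide, so modulo $q$ each $T_f$ is an $\cH_Y^+$-module. The same argument then applies to $P=y$ and the point $z$. The tangent space at $ze^{y/z}$ contains $e^{y/z}\cH_Y^+$, and $[\ ]_+$ maps both spaces bijectively onto $\cH_Y^+$.
\end{proof}

\subsection{Gathmann's Relation}

Let $i:Z\hookrightarrow Y$ be a smooth hypersurface cut out by a form of degree $a$. For contact orders $\vec\alpha=(\alpha_0,\dots,\alpha_m)$ with $\alpha_k\ge0$, Gathmann \cite{Ga1} defines a closed substack $\M_{\vec\alpha}(d)\subset\M_{0,m+1}(Y,d)$ with a virtual class. On it, $ev_k$ maps to $Z$ whenever $\alpha_k>0$. For $\vec\alpha=0$ it is the whole space with its usual class. For $\sum\alpha_k>ad$ it is empty.

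\begin{theorem}[{\cite[Theorem 2.6]{Ga1}}]\label{gathmann}
For each marking $k$,
\begin{equation}\label{G}
(\alpha_k\psi_k+a\,ev_k^*h)\cap[\M_{\vec\alpha}(d)]^{\vir}=[\M_{\vec\alpha+1_k}(d)]^{\vir}+[D_{\vec\alpha,k}]^{\vir}.
\end{equation}
Here $D_{\vec\alpha,k}$ parametrizes combs. The handle of a comb is a stable map to $Z$ of some degree $d_0$, and it carries $p_k$. To it are attached $b\ge0$ teeth, which are relative maps with contact orders $c_1,\dots,c_b>0$ at the nodes, subject to
\begin{equation}\label{balance}
ad_0+c_1+\dots+c_b=\sum_{p_j\text{ on the handle}}\alpha_j .
\end{equation}
Each space of combs with ordered teeth is a fiber product over $Z^b$. It is given $c_1\cdots c_b/b!$ times the class induced by the virtual classes of its factors.
\end{theorem}

When $\alpha_k=0$ we use (\ref{G}) in the Chow group of $ev_k^{-1}(Z)$, with $i^![\M_{\vec\alpha}(d)]^{\vir}$ on the left. Gathmann's proof gives this refined form. For a hyperplane in $\pro^N$, Section 3 of \cite{Ga1} shows that the right side is the divisor of the pulled-back equation, as a cycle. By Section 4 there, each term for $(Y,Z)$ is the refined intersection of the corresponding term for the hyperplane with $[\M_{0,m+1}(Y,d)]^{\vir}$ over the smooth stack $\M_{0,m+1}(\pro^N,ad)$. That operation commutes with $i^!$. For $d=0$ the relation is immediate.

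\section{Matched Data}

Keep $i:Z\hookrightarrow Y$ as above. Give $q$ the weight $a$, and give each variable in $\epsilon$ an arbitrary integer weight. Put
\[
C_\alpha=\prod_{j=1}^{\alpha}(ah+jz)\quad(\alpha\ge0),\qquad C_\alpha=\prod_{j=\alpha+1}^{-1}(ah+jz)\quad(\alpha<0).
\]

\begin{definition}
Points $f\in\cL_Z$ and $g\in\cL_Y$ over $\Q[[q,\epsilon]]$ are \emph{matched} at a monomial $\mu$ of weight $\alpha$ if
\begin{equation}\label{match}
f_\mu=C_\alpha\,i^*g_\mu\quad\text{when }\alpha\ge0,\qquad g_\mu=C_\alpha\,i_*f_\mu\quad\text{when }\alpha<0 .
\end{equation}
\end{definition}

\begin{example}
If the variables $\epsilon$ have weight zero, (\ref{match}) is the hypergeometric modification in the quantum Lefschetz theorem \cite{CG,Co}, and $f$ is restricted from $Y$. Variables of negative weight are what allow other classes on $Z$.
\end{example}

\begin{theorem}[Matching Theorem]\label{matching}
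Let $f\in\cL_Z$ and $g\in\cL_Y$. Suppose that at every divisor of $\mu$, including $\mu$, the two sides of (\ref{match}) have the same polynomial part. Then $f$ and $g$ are matched at $\mu$.
\end{theorem}

We prove this by constructing enough matched pairs from relative maps. Raising the contact order at the root to produce hypergeometric factors is the method of \cite{Ga2}, and related factors occur in the relative mirror theorem of \cite{FTY}. We apply (\ref{G}) at the other markings as well.

\subsection{Series of Relative Maps}

Adjoin an invertible variable $w$ of weight $-1$ to $\Lambda_0$. Let $E$ be the derivation that multiplies each monomial by its weight, and put $\theta=ah+zE$. In this subsection an integer subscript denotes the component of that weight.

Let $\xi\in\m\cH_Y^+$ have weight zero and let $\eta\in\m\cH_Z^+$ have only negative weights. Form the bracket (\ref{bracket}) on $\M_{\vec\alpha}(d)$, inserting $\xi$ at $p_k$ if $\alpha_k=0$ and $\eta_{-\alpha_k}$ if $\alpha_k>0$. Push forward to $Y$ if $\alpha_0=0$ and to $Z$ otherwise, and call the result $\langle\vec\alpha\rangle_d$. For $\alpha\ge0$ define
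\[
M_\alpha=\delta_{\alpha0}(z+\xi)+\sum_{d,m}\ \sum_{\vec\alpha:\ \alpha_0=\alpha}\frac{q^d\,w^{ad-\sum\alpha_k}}{m!}\langle\vec\alpha\rangle_d .
\]
This series has weight $\alpha$. Finally put
\[
W=i^*\xi+\eta+\sum_{\alpha>0}\alpha\Res M_\alpha,\qquad F=J_Z(W).
\]

\begin{lemma}[Gluing Lemma]\label{gluing}
\emph{(a)} We have $i^*M_0=wM_1+F_0$, and $(ah+\alpha z)M_\alpha=wM_{\alpha+1}+F_\alpha$ for $\alpha>0$.

\emph{(b)} Let $\gamma\in\m\cH_Z^+$ have weights $\le0$. Put $v=dJ(\gamma)\in T_F$ and $U=\Res v$. Under the first order variation
\begin{equation}\label{variation}
\delta\xi=-i_*\gamma_0,\qquad\delta\eta=w\gamma-\theta\gamma_{<0}-(EU)_{<0},
\end{equation}
we have $\delta M_0=-i_*v_0$, and $\delta M_\alpha=-v_\alpha$ for $\alpha>0$.
\end{lemma}

\begin{proof}
(a) Apply (\ref{G}) at the root. Since
\[
\frac{ah+\alpha z}{z-\psi_0}=\alpha+\frac{ah+\alpha\psi_0}{z-\psi_0},
\]
the left side gives $(ah+\alpha z)M_\alpha-\alpha\Res M_\alpha$ for $\alpha>0$. For $\alpha=0$ the refined form gives $[i^*M_0]_-$. The first term on the right gives $wM_{\alpha+1}$.

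Now consider the combs. A tooth of contact order $c$, together with its factor $c$, inserts $c\Res M_c$ on the handle. The original markings on the handle carry $i^*\xi$ or a component of $\eta$. So the handle has input $W$, and (\ref{balance}) selects the terms of weight $\alpha$. Equation (\ref{balance}) also shows that the exponent $ad-\sum\alpha_k$ of $w$ is the sum of the exponents of the teeth. The combs therefore give $[F_\alpha]_-$. It remains to note that $[F_0]_+=z+i^*\xi$, and $[F_\alpha]_+=\alpha\Res M_\alpha$ for $\alpha>0$.

(b) By linearity let $\gamma$ have weight $-c$. Write $\partial_j(\beta)$ for the derivative of $[M_\alpha]_-$ when the input of contact order $j$ varies by $\beta$. Add a marking of contact order $c$, apply (\ref{G}) there, and insert $\gamma$.

The left side gives $\partial_c(\theta\gamma)$ if $c>0$, because $\theta\gamma=(ah-cz)\gamma$. If $c=0$ the refined form gives $\partial_0(i_*\gamma)$. The first term on the right gives $\partial_{c+1}(w\gamma)$. As in (a), the combs with the root on the handle give $[v_\alpha]_-$, pushed forward by $i$ if $\alpha=0$. In the remaining combs the root lies on a tooth, attached with some contact order $j>0$. The handle and the other teeth then insert $jU_{-j}$ at the node of that tooth, so these combs give $\sum_{j>0}\partial_j(jU_{-j})$.

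Since $jU_{-j}=-(EU)_{-j}$, this proves the claim for the negative powers of $z$. The polynomial parts agree because $[v]_+=\gamma$ and $[M_0]_+=z+\xi$.
\end{proof}

\begin{lemma}\label{ambientpoint}
The series
\[
G=M_0+i_*\sum_{\alpha<0}w^\alpha C_\alpha F_\alpha
\]
lies on $\cL_Y$ after setting $w=1$.
\end{lemma}

\begin{proof}
We first show that the variation (\ref{variation}) fixes $G$. By Lemma \ref{gluing}(b), the sum $\sum_{\alpha>0}\alpha\Res M_\alpha$ varies by $-(EU)_{>0}$. Using $i^*i_*=ah$ we get
\[
\delta W=(w-\theta)\gamma-EU=[(w-\theta)v]_+ .
\]
By Lemma \ref{tangent}, $(w-\theta)v$ lies in $T_F$, so it equals $\delta F$. For $\alpha<0$ we have $C_{\alpha-1}=(ah+\alpha z)C_\alpha$. Therefore
\[
\delta\sum_{\alpha<0}w^\alpha C_\alpha F_\alpha=\sum_{\alpha<0}\big(w^{\alpha+1}C_\alpha v_{\alpha+1}-w^\alpha C_{\alpha-1}v_\alpha\big)=v_0,
\]
the sum being finite at each monomial in $q,\epsilon$. As $\delta M_0=-i_*v_0$, we obtain $\delta G=0$.

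Next we move $\eta$ to zero along such variations. Put $\eta(\sigma)=(1-\sigma)\eta$. We seek $\gamma(\sigma)$ and $\xi(\sigma)$ with $\xi(0)=\xi$ and
\[
w\gamma-\theta\gamma_{<0}-(EU)_{<0}=-\eta,\qquad d\xi/d\sigma=-i_*\gamma_0 .
\]
The map $\gamma\mapsto w\gamma-\theta\gamma_{<0}$ is a bijection from series of weights $\le0$ to series of weights $<0$. Indeed, at each monomial in $q,\epsilon$ only finitely many weights occur, and one solves starting from the lowest. The part of $U$ of a given order in $\m$ involves only lower orders of $\gamma$, $\xi$ and $\eta$. So the system can be solved order by order, with coefficients polynomial in $\sigma$.

The series $G$ is constant along this path, so we may assume $\eta=0$. Then $F$ has no negative weights and $G=M_0$. At $w=1$ this is $J_Y(\xi)$.
\end{proof}

\subsection{Proof of the Matching Theorem}

For each monomial $\mu\ne1$ in $q,\epsilon$, of weight $\alpha(\mu)$, choose $\xi_\mu\in A_Y[z]$ if $\alpha(\mu)\ge0$ and $\eta_\mu\in A_Z[z]$ if $\alpha(\mu)<0$. Take
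\[
\xi=\sum\xi_\mu\,\mu\,w^{\alpha(\mu)},\qquad\eta=\sum\eta_\mu\,\mu .
\]
Then the $M_\alpha$ and $F$ contain no negative powers of $w$. Let $F_{\mu,\beta}$ and $M_{\mu,\beta}$ be the coefficients of $\mu w^{\alpha(\mu)-\beta}$ in $F$ and $M_\beta$. They vanish for $\beta>\alpha(\mu)$. Define $g'=G|_{w=1}\in\cL_Y$, and define $f'$ by
\begin{equation}\label{fprime}
f'_\mu=\sum_{\beta\le\alpha(\mu)}F_{\mu,\beta}\prod_{j=\beta+1}^{\alpha(\mu)}(ah+jz).
\end{equation}

\emph{Step 1: $f'$ lies on $\cL_Z$.} Let $\theta'=\theta+zw\partial_w$. It acts on $\mu w^b$ by $ah+\alpha(\mu)z$ and commutes with $\partial_w$. Add a new variable $s$ of weight zero to $\epsilon$. By Lemma \ref{flow}, the cone contains
\[
\exp\Big(\frac{\theta'}z\log(1+sz\partial_w)\Big)F=\sum_{b\ge0}\frac{s^b}{b!}\,\theta'(\theta'-z)\cdots(\theta'-(b-1)z)\,\partial_w^bF .
\]
The coefficient of each $\mu$ is a polynomial in $s$ and $w$, and that of $\mu=1$ is $z$. So we may set $w=0$ and $s=1$, which gives $f'$.

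\emph{Step 2: $f'$ and $g'$ are matched at every $\mu$.} Write $\alpha=\alpha(\mu)$. If $\alpha<0$, then $M_{\mu,0}=0$, and $C_\beta=C_\alpha\prod_{j=\beta+1}^\alpha(ah+jz)$ for $\beta\le\alpha$. Hence $g'_\mu=C_\alpha i_*f'_\mu$.

If $\alpha\ge0$, substitute the relations of Lemma \ref{gluing}(a) into the terms $0\le\beta\le\alpha$ of (\ref{fprime}). Their sum telescopes to $C_\alpha i^*M_{\mu,0}$, since $M_{\mu,\alpha+1}=0$. For $\beta<0$ the product in (\ref{fprime}) is $C_\alpha\cdot ah\cdot C_\beta$, and $ah=i^*i_*$. Hence $f'_\mu=C_\alpha i^*g'_\mu$.

\emph{Step 3: comparison with $f$ and $g$.} Up to terms that depend only on the choices at proper divisors of $\mu$, we have $[g'_\mu]_+=\xi_\mu$ if $\alpha(\mu)\ge0$, and $[f'_\mu]_+=\eta_\mu$ if $\alpha(\mu)<0$. So we can make the choices in such a way that $[g'_\mu]_+=[g_\mu]_+$ in weights $\ge0$ and $[f'_\mu]_+=[f_\mu]_+$ in weights $<0$.

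Let $\mu$ be as in the theorem, let $\nu$ divide $\mu$, and suppose the pairs $(f,g)$ and $(f',g')$ agree at all proper divisors of $\nu$. Then their negative parts agree at $\nu$. If $\alpha(\nu)\ge0$, it follows that $g_\nu=g'_\nu$, and then
\[
[f_\nu]_+=[C_{\alpha(\nu)}i^*g_\nu]_+=[f'_\nu]_+ .
\]
The case $\alpha(\nu)<0$ is the same with the roles exchanged. By induction the pairs agree at $\mu$, and Step 2 finishes the proof. \qed

\section{Hypergeometric Data}

\subsection{Data on Projective Space}

Let $\mathcal P=A^*(S)_\Q[\lambda,\kappa,z]$. For $\Theta(\kappa,z)\in\mathcal P[[q,\epsilon]]$ without constant term, define
\[
HG[\Theta]=z\sum_{d\ge0}q^d\,\frac{\prod_i\prod_{j=0}^{k_id-1}(\lambda-k_ih-jz)}{\prod_{j=1}^d(h+jz)^{n+1}}\,\exp\frac{\Theta(h+dz,z)}z .
\]
Series of this form appear in \cite{Ir,CK,Gi3}.

\begin{lemma}\label{projective}
$HG[\Theta]$ lies on $\cL_{\pro^n}$.
\end{lemma}

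\begin{proof}
For $V^-=0$, the series $HG[0]$ is the $J$-function of $\pro^n$ at the origin \cite{Gi1}. By \cite[Theorem 4.6]{CCIT}, the hypergeometric modification of a $J$-function, for a sum of line bundles and an invertible multiplicative class, lies on the twisted cone. For $V^-$ and the class $1/c_\lambda$, the modification is $HG[0]$ and the twisted cone is ours, by (\ref{twist}).

Now replace $q$ in the coefficients of $\Theta$ by a new variable $q'$. Apply Lemma \ref{flow} to $HG[0]$ with $P=\Theta(h+zq\partial_q,z)$, and then set $q'=q$.
\end{proof}

\subsection{An Extension Lemma}

We next attach an exponent $\Theta$ to a cycle on $X$. Put $e(\kappa)=\prod_il_i\kappa$, and define $\rho_k(\kappa,z)$ by
\begin{equation}\label{rho}
\sum_{m\ge0}\frac{u^m}{m!\,z^m}\prod_{i=1}^r\prod_{j=0}^{m-1}(l_i\kappa-jz)=\exp\Big(\frac{e(\kappa)}z\sum_{k\ge1}\rho_k(\kappa,z)\frac{u^k}{k!}\Big).
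\end{equation}
For $y\in A_X[z]$, let $(\iota_*y)(\kappa)\in\mathcal P$ be the polynomial of degree $\le n$ in $\kappa$ whose value at $h$ is $\iota_*y$. For $x\in A_X[z][[\epsilon]]$ set
\[
\Theta_x=\sum_{k\ge1}\frac{u^k}{k!}\,(\iota_*x^k)(\kappa)\,\rho_k(\kappa,z).
\]
For a hypersurface, $\rho_k=(-1)^{k-1}(k-1)!$ and $\Theta_x=\iota_*\log(1+ux)$.

\begin{lemma}[Extension Lemma]\label{extension}
Each $\rho_k$ is a polynomial, and
\[
z\exp\frac{\Theta_x(h,z)}z=z+\sum_{m\ge1}\frac{u^m\,\iota_*x^m}{m!\,z^{m-1}}\prod_{i=1}^r\prod_{j=1}^{m-1}(l_ih-jz).
\]
\end{lemma}

\begin{proof}
The left side $\Phi$ of (\ref{rho}) satisfies $z\partial_u\Phi=\prod_i(l_i\kappa-zu\partial_u)\Phi$. With $\Phi=e^{\Psi/z}$ this becomes
\[
\partial_u\Psi=\prod_i\big(l_i\kappa-u(\partial_u\Psi)-zu\partial_u\big)\cdot1 .
\]
By induction the coefficients of $\Psi$ lie in $\Q[\kappa,z]$. They are divisible by $e(\kappa)$ because those of $\Phi-1$ are. So $\rho_k$ is a polynomial.

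The self-intersection formula gives $\iota_*y\cdot\iota_*y'=e(h)\,\iota_*(yy')$. For $m\ge1$, the coefficient of $u^m$ in $\exp(\Theta_x(h,z)/z)$ is therefore $\iota_*x^m$ times the coefficient of $u^m$ in $(\Phi-1)/e(\kappa)$, evaluated at $\kappa=h$.
\end{proof}

\section{Mirror Theorems}

We now work over $\Q[[q,u,\epsilon]]$, and a subscript $d,m$ denotes the coefficient of $q^du^m$. Fix $t\in\mathcal P[[\epsilon]]$ without constant term and any $x\in A_X[z][[\epsilon]]$. The series $t$ carries the ambient insertions, and $u$ counts the others.

\begin{theorem}[Mirror Theorem I]\label{mirror1}
For every smooth complete intersection $X$, the series
\begin{equation}\label{explicit}
ze^{(t(h,z)+ux)/z}+\sum_{d\ge1}\sum_{m=0}^lq^du^m\prod_{i=1}^r\prod_{j=1}^{l_id-m}(l_ih+jz)\cdot\iota^*HG[t+\Theta_x]_{d,m}
\end{equation}
agrees modulo $u^{l+1}$ with a point of $\cL_X$.
\end{theorem}

Let $X_j$ be the locus cut out by the first $j$ equations, so that $X_0=\pro^n$ and $X_r=X$.

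\begin{theorem}[Mirror Theorem II]\label{mirror2}
Suppose that $l_1\le\dots\le l_r$ and that all $X_j$ are smooth, as holds for general $X$. Then there are a point $f\in\cL_X$ and a series
\[
\Theta=\Theta_x+\sum_{0<ld<m}q^du^m\,\Theta_{d,m},\qquad\Theta_{d,m}\in\mathcal P[[\epsilon]],
\]
such that $f\equiv ze^{(t(h,z)+ux)/z}$ modulo $q$ and
\begin{equation}\label{general}
f_{d,m}=\prod_{i=1}^r\prod_{j=1}^{l_id-m}(l_ih+jz)\cdot\iota^*HG[t+\Theta]_{d,m}\qquad\text{whenever }ld\ge m .
\end{equation}
The remaining coefficients $f_{d,m}$ and $\Theta_{d,m}$, with $0<ld<m$, are given by a recursion. The only brackets it requires are those of the $X_j$, $j\ge1$, of degree less than $m/l_j$ and with at most $m$ nonambient inputs.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mirror2}]
For the pair $X_j\subset X_{j-1}$, give $q$, $u$, $\epsilon$ the weights $l_j$, $-1$, $0$. A monomial $\mu$ of degree $d$ in $q$ and $m$ in $u$ has weight $l_jd-m$. This is negative exactly for $1\le j\le j(\mu)$, for some $j(\mu)\in\{0,\dots,r\}$. Moreover $j(\mu)=0$ exactly when $ld\ge m$.

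We construct $\Theta$ and points $f^{(j)}\in\cL_{X_j}$ so that consecutive points are matched and $f^{(0)}=HG[t+\Theta]$. Suppose everything has been chosen at the proper divisors of $\mu\neq1$. Then all $[f^{(j)}_\mu]_-$ are known. Put $j=j(\mu)$ and choose
\[
[f^{(j)}_\mu]_+=\begin{cases}
[HG[t+\Theta]_\mu]_+\ \text{ with }\Theta_\mu=0,&\text{if }ld\ge m,\\
[(ze^{(t(h,z)+ux)/z})_\mu]_+,&\text{if }d=0<m\ \ (\text{so }j=r),\\
0,&\text{if }0<ld<m .
\end{cases}
\]
Now $f^{(j)}_\mu$ is fully known. If $j<r$, relation (\ref{match}) expresses $f^{(j+1)}_\mu$ through the restriction of $f^{(j)}_\mu$. We use its polynomial part to define $[f^{(j+1)}_\mu]_+$. By Theorem \ref{matching} the whole relation then holds, and we continue up to $f^{(r)}_\mu$. In the same way the pushforward relations define $f^{(j-1)}_\mu,\dots,f^{(0)}_\mu$.

If $j>0$, we finally choose $\Theta_\mu$ so that $[HG[t+\Theta]_\mu]_+=[f^{(0)}_\mu]_+$. This is possible because $\Theta_\mu$ enters that coefficient only as the summand $\Theta_\mu(h,z)$. For $d>0$ we take the choice of degree $\le n$ in $\kappa$. By Lemma \ref{projective}, $f^{(0)}$ and $HG[t+\Theta]$ are points of $\cL_{\pro^n}$ with the same polynomial part, so they are equal.

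Put $f=f^{(r)}$, and run the construction first on the monomials with $d=0$. Modulo $q$, the point $f$ has the same polynomial part as $ze^{(t(h,z)+ux)/z}$, so the two agree by Lemma \ref{flow}. The pushforward relations, the projection formula and Lemma \ref{extension} now give
\[
f^{(0)}\equiv z\exp\big((t+\Theta_x)(h,z)/z\big)\pmod q .
\]
So we may, and do, take $\Theta\equiv\Theta_x$ modulo $q$.

Composing the $r$ restriction relations gives (\ref{general}). Brackets were needed only to find $[f^{(j)}_\mu]_-$ for $j=j(\mu)>0$, and there $l_jd<m$. All terms of $f^{(j)}$ of order $u^0$ are ambient, so these brackets have at most $m$ nonambient inputs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mirror1}]
Order the degrees decreasingly, and add to each equation general multiples of the later ones. The $X_j$ are then smooth along $X$ because $X$ is smooth, and smooth elsewhere by Bertini's theorem.

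Run the preceding construction on the monomials with $m\le l$, a set closed under taking divisors. For these the weights $l_jd-m$ are either all nonnegative or, when $d=0<m$, all negative. So the order of the degrees is irrelevant. The case $0<ld<m$ does not occur, and hence $\Theta\equiv\Theta_x$ modulo $u^{l+1}$.
\end{proof}

\section{Recovery Lemmas}

To read off the cycles we normalize the polynomial part of $f$. This step plays the role of the mirror transformations in \cite{LLY,Ch}.

\begin{lemma}\label{recovery}
Let $\tau\in A_X[z][[q,\epsilon]]$ be ambient and without constant term, and let $\gamma\in A_X[z][[\epsilon]]$. Add two variables $q',u'$ to $\epsilon$. One can find $t$ and $x$ recursively so that the point $f$ of Section 5 becomes $J_X(\tau+u\gamma)$ on setting $q'=q$ and $u'=u$. To do this modulo $u^{m+1}$, only the $f_{d,m'}$ with $m'\le m$ are needed. In particular, $J_X(\tau)$ is ambient.
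\end{lemma}

\begin{proof}
It suffices to arrange $[f]_+=z+\tau+u\gamma$, which we do one monomial $\mu$ in $q,u,\epsilon$ at a time. Let $\mu'$ be the same monomial in $q',u',\epsilon$. The coefficient of any monomial in $f$ depends only on the coefficients of $t$ and $ux$ at its divisors.

If $u\nmid\mu$, then $f_\mu$ is ambient. Adding $c\,\mu'$ to $t$, with $c\in\mathcal P$, changes $f$ by $c(h,z)\mu$ plus proper multiples of $\mu$. If $u\mid\mu$, adding $c\,\mu'/u'$ to $x$, with $c\in A_X[z]$, changes $f$ by $c\mu$ plus proper multiples of $\mu$. In both cases $[f_\mu]_+$ can be given the required value.
\end{proof}

Call a cycle on a power of $X$ \emph{tautological} if it is a polynomial in the hyperplane classes of the factors and the diagonals.

\begin{theorem}\label{final}
Consider the cycles (\ref{cycles}), for arbitrary $d$, $s$, $a_k$ and $c_k$.
\begin{enumerate}
\item For $m\le l$ they are computed from the series (\ref{explicit}) by Lemma \ref{recovery}, and they are tautological.
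\item For any $m$, and $X$ as in Theorem \ref{mirror2}, they are computed from (\ref{general}) and from the cycles of the $X_j$ of degree less than $m/l_j$ with at most $m+1$ recorded markings, taken with $c_\lambda(V_d^-)$ in place of the Euler class.
\end{enumerate}
Both statements also hold with $c_\lambda(V_d^-)$ in (\ref{cycles}).
\end{theorem}

\begin{proof}
Take $S=X^m$, and let $\Delta_k\in A_X$ be the diagonal between the $k$-th factor of $S$ and $X$. Apply Lemma \ref{recovery} to
\[
\gamma=\sum_{k=1}^m\epsilon_k(-z)^{a_k}\Delta_k,\qquad\tau=\sum_{k=m+1}^{m+s}\epsilon_k(-z)^{a_k}h^{c_k}.
\]
Take the coefficient of $q^du^m\epsilon_1\cdots\epsilon_{m+s}z^{-a_0-1}$ in $J_X(\tau+u\gamma)$. By (\ref{twist}), dividing it by the monic polynomial $c_\lambda(V^-)$ gives (\ref{cycles}) with $c_\lambda(V_d^-)$. Setting $\lambda=0$ gives the Euler class. Conversely, every bracket is obtained by letting such cycles act as correspondences, which proves the statement about the input in (2).

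For $m\le l$ the computation uses only products and the operation
\[
(\iota_*y)(\kappa)=\sum_c\kappa^{n-c}\,\mathrm{pr}_{S*}(h^cy).
\]
These preserve tautological cycles, because the Chern classes of $X$ are polynomials in $h$.
\end{proof}

\begin{remark}
Qualitative statements that generically defined cycles on low powers are tautological go back to the stratified projective bundle argument; see \cite{FLV}. The content of (1) is the formula. Statement (2) resembles the reduction to finitely many degrees that Fan and Lee \cite{FL} obtain in higher genus.
\end{remark}

\begin{remark}
At $x=0$, the derivative of (\ref{explicit}) at $t=0$ in the direction $\kappa^k$ is $(h+zq\partial_q)^k$ applied to the usual hypergeometric series. This is the nonequivariant form of the extension in \cite[Lemma 4.1]{Ch}. Lemma \ref{recovery} then performs the normalization of \cite[Theorem 4.5]{Ch}, and taking degrees gives the one-point and two-point invariants of that paper.
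\end{remark}

\section{Applications}

\subsection{The Period and the Mirror Map as Cycles}

Let $V^-=0$, $\sum l_i=n+1$ and $l\ge2$. Define
\[
I=\sum_{d\ge0}q^d\frac{\prod_i\prod_{j=1}^{l_id}(l_ih+jz)}{\prod_{j=1}^d(h+jz)^{n+1}}=I_0+I_1\frac hz+O(z^{-2}),\qquad Q=qe^{I_1/I_0}.
\]
The correspondence
\[
\Pi=\Delta-\frac1{\deg X}\sum_{c=0}^{\dim X}h^c\times h^{\dim X-c}
\]
is a symmetric projector. It kills ambient classes and satisfies $\iota_*\Pi=0$. For cycles on a power of $X$, write $\Gamma\equiv\Gamma'$ if they agree after $\Pi$ is applied in every factor. Equivalently, $\Gamma-\Gamma'$ is a sum of exterior products of a power of $h$ on one factor with a cycle on the others.

\begin{theorem}\label{period}
In $A_*(X^2)_\Q[[Q]]$ and $A_*(X^3)_\Q[[Q]]$ respectively,
\[
\sum_{d>0}Q^d\,ev_*[\M_{0,2}(X,d)]^{\vir}\equiv\log\frac qQ\cdot\Delta_*h,
\]
\[
\sum_{d\ge0}Q^d\,ev_*[\M_{0,3}(X,d)]^{\vir}\equiv I_0(q)\,\Delta_{123}.
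\]
\end{theorem}

\begin{proof}
Take $t=0$ and $x\in A_X[\epsilon]$ with $\iota_*x=0$. Modulo $u^3$, the series (\ref{explicit}) is
\[
f=zI+ux+u^2\Big(\frac{x^2}{2z}+B\Big)
\]
with $B$ ambient. Lemma \ref{flow} with $P=-z\log I_0$ shows that $f/I_0$ lies on the cone. Hence
\[
f/I_0=J_X\big((I_1h+ux+u^2[B]_+)/I_0\big).
\]
Expand the right side at the point $I_1h/I_0$. By Lemma \ref{recovery}, $dJ$ at this point preserves ambient classes. The coefficients of $u$ and $u^2$ give
\[
\bb{x}=0,\qquad\Pi\bb{x,x}=I_0\,\Pi(x^2)/z .
\]
By the divisor equation,
\[
\Res\bb{x}=\frac{I_1}{I_0}hx+\sum_{d>0}Q^d\Res\langle x\rangle_d,\qquad\Res\bb{x,x}=\sum_{d\ge0}Q^d\Res\langle x,x\rangle_d .
\]
Now take $S=X^2$ and $x=\epsilon_1\Pi\Delta_1+\epsilon_2\Pi\Delta_2$, and compare the coefficients of $\epsilon_1$ and of $\epsilon_1\epsilon_2$.
\end{proof}

\begin{example}
On a general quintic threefold, the rational curves of degree at most $3$ are finite in number, smooth and disjoint, with normal bundle $\cO(-1)^{\oplus2}$ \cite{Ka,JK}. By the multiple cover formula \cite{LLY} and the divisor equation, the $k$-fold covers of such a curve $C$ contribute $k^{-3}k^3[C^3]$ to the three-point cycle. Here
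\[
I_0=1+120\,Q+21000\,Q^2+14115000\,Q^3+\cdots,
\]
so in $A_3(X^3)_\Q$ we have
\[
\sum_{\text{lines}}[C^3]\equiv120\,\Delta_{123},\quad\sum_{\text{conics}}[C^3]\equiv20880\,\Delta_{123},\quad\sum_{\text{cubics}}[C^3]\equiv14114880\,\Delta_{123}.
\]
The first coefficient is the $5!$ found by Voisin \cite{Vo}.
\end{example}

\subsection{A Closed Formula for Lines}

\begin{lemma}\label{lines}
For any $V$ and any $\gamma\in A_X$, let $f_1$ be the coefficient of $q$ in (\ref{explicit}) at $t=0$, $x=\gamma$. Then
\[
\sum_{m=0}^l\frac{u^m}{m!}\Res\langle\underbrace{\gamma,\dots,\gamma}_m\rangle_1=\Res\big(e^{-u\gamma/z}f_1\big)\pmod{u^{l+1}}.
\]
\end{lemma}

\begin{proof}
The polynomial part of $ze^{u\gamma/z}$ is $z+u\gamma$. By Theorem \ref{mirror1}, the difference $f_1-\sum_mu^m\langle\gamma,\dots,\gamma\rangle_1/m!$ is therefore tangent at $ze^{u\gamma/z}$ to the cone modulo $q$. By Lemma \ref{flow} it lies in $e^{u\gamma/z}\cH_X^+$. Multiply by $e^{-u\gamma/z}$ and take residues.
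\end{proof}

For instance, let $X$ be a cubic surface and $V^-=0$. Let $\gamma$ be a divisor class with $h\cdot\gamma=0$, and put $\sigma=\gamma\cdot\gamma$. Then
\[
f_1=\frac{3z(3h+z)(3h+2z)}{(h+z)^3}-\frac{\sigma u^2}2\cdot\frac{3h+z}{h+z},
\]
and the lemma gives, with sums over the $27$ lines,
\begin{equation}\label{cubic}
\sum_L(L\cdot\gamma)\,L=-6\gamma,\qquad\sum_L(L\cdot\gamma)^3L=3\sigma\gamma .
\end{equation}

\subsection{The Bound on the Recorded Markings}

\begin{lemma}\label{sharp}
For a cubic surface, and for an intersection of two quadrics in $\pro^4$, the cycle $ev_*[\M_{0,l+2}(X,1)]^{\vir}=\sum_L[L^{l+2}]$ is not tautological.
\end{lemma}

\begin{proof}
Let $\gamma$ be a divisor class with $h\cdot\gamma=0$. A tautological cycle is a sum of products of small diagonals decorated by powers of $h$. Such a product pairs nontrivially with $\gamma^{\times k}$ only if all its blocks have size two and carry no $h$. So the pairing is zero for odd $k$, and it is a fixed multiple of $(\gamma\cdot\gamma)^2$ for $k=4$.

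On the cubic take $\gamma=3L_0-h$ for a line $L_0$, so that $\sigma=-12$. The values of $L\cdot\gamma$ are $-4$, $2$, $-1$, with multiplicities $1$, $10$, $16$. Their second and fourth power sums are $72$ and $432$, in agreement with (\ref{cubic}). Their fifth power sum is $-720\ne0$.

On the quartic surface, $\gamma=4L_0-h$ has square $-20$. The values of $L\cdot\gamma$ are $-5$, $3$, $-1$, with multiplicities $1$, $5$, $10$, so the fourth power sum is $1040$. The difference of two skew lines has square $-2$ and fourth power sum $8$. The ratios $1040/400$ and $8/4$ are different.
\end{proof}

\subsection{A Concavex Example Beyond the Bound}

Let $V=\cO(3)\oplus\cO(-1)$ on $\pro^3$, and let $N_\beta$ be the local Gromov-Witten invariants of the cubic surface $X$. Put
\[
g(q)=\sum_{d\ge1}(-1)^{d-1}\frac{(3d)!}{d\,(d!)^3}q^d,\qquad Q=qe^{-g(q)},
\]
so that $q=Q+6Q^2+9Q^3+\cdots$. Theorem \ref{mirror2} propagates the nontautological part of the five-point cycle from lines to all degrees.

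\begin{lemma}
For every divisor class $\gamma$ with $h\cdot\gamma=0$,
\[
\sum_{\beta\ne0}N_\beta\,(\beta\cdot\gamma)^5\,Q^{h\cdot\beta}=q\sum_L(L\cdot\gamma)^5 .
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{mirror2} modulo $u^5$, with $S$ a point, $t=0$ and $x=\gamma$. Then $\Theta$ is even in $u$. The only nonambient terms of $f$ are $u\gamma$ and $qu^4f_{1,4}$, and $[f_{1,4}]_+=0$ by construction. Thus
\[
f=J_X\big((\lambda-h)g+u\gamma+u^2B_2+u^4B_4\big)
\]
with $B_2$ and $B_4$ ambient. Expand at $(\lambda-h)g$, take the coefficient of $u^4z^{-1}$, and pair with $\gamma$. The left side gives a multiple of $q$ with coefficient in $\Q[\lambda]$.

On the right, the terms with only ambient inputs pair to zero. So does $\bb{\gamma,\gamma,B_2}$, because cycles with three recorded markings are tautological. What remains is $\frac1{24}\int_X\gamma\cdot\Res\bb{\gamma,\gamma,\gamma,\gamma}$. Divide by $\lambda$ and set $\lambda=0$. By (\ref{twist}) and the string and divisor equations, the result is $\frac1{24}\sum N_\beta(\beta\cdot\gamma)^5Q^{h\cdot\beta}$. This series is therefore a constant multiple of $q$, and $N_L=1$ fixes the constant.
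\end{proof}

As a check, the classes $2L$ and $h-L$ have invariants $1/8$ and $-2$, which gives $2^5/8+2=6$ in degree two. In degree three the twisted cubic classes cancel in pairs, and the classes $3L$ give $3^5/27=9$.

\begin{thebibliography}{ABPZ}

\bibitem[ABPZ]{ABPZ} H. Arg\"uz, P. Bousseau, R. Pandharipande, D. Zvonkine, \emph{Gromov-Witten theory of complete intersections via nodal invariants}, arXiv:2109.13323.

\bibitem[Be]{Be} K. Behrend, \emph{Gromov-Witten invariants in algebraic geometry}, Invent. Math. 127 (1997).

\bibitem[BM]{BM} K. Behrend, Yu. Manin, \emph{Stacks of stable maps and Gromov-Witten invariants}, Duke Math. J. 85 (1996).

\bibitem[Ch]{Ch} L. Cherveny, \emph{Genus-zero mirror principle for two marked points}, arXiv:1001.0242.

\bibitem[CK]{CK} I. Ciocan-Fontanine, B. Kim, \emph{Big $I$-functions}, arXiv:1401.7417.

\bibitem[Co]{Co} T. Coates, \emph{The quantum Lefschetz principle for vector bundles as a map between Givental cones}, arXiv:1405.2893.

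\bibitem[CCIT]{CCIT} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, \emph{Computing genus-zero twisted Gromov-Witten invariants}, Duke Math. J. 147 (2009).

\bibitem[CG]{CG} T. Coates, A. Givental, \emph{Quantum Riemann-Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007).

\bibitem[FL]{FL} H. Fan, Y.-P. Lee, \emph{Towards a quantum Lefschetz hyperplane theorem in all genera}, arXiv:1712.03573.

\bibitem[FTY]{FTY} H. Fan, H.-H. Tseng, F. You, \emph{Mirror theorems for root stacks and relative pairs}, Selecta Math. 25 (2019).

\bibitem[Fu]{Fu} L. Fu, \emph{Decomposition of small diagonals and Chow rings of hypersurfaces and Calabi-Yau complete intersections}, Adv. Math. 244 (2013).

\bibitem[FLV]{FLV} L. Fu, R. Laterveer, Ch. Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties, II}, arXiv:2002.05490.

\bibitem[Ga1]{Ga1} A. Gathmann, \emph{Absolute and relative Gromov-Witten invariants of very ample hypersurfaces}, Duke Math. J. 115 (2002).

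\bibitem[Ga2]{Ga2} A. Gathmann, \emph{Relative Gromov-Witten invariants and the mirror formula}, Math. Ann. 325 (2003).

\bibitem[Gi1]{Gi1} A. Givental, \emph{Equivariant Gromov-Witten invariants}, Internat. Math. Res. Notices (1996).

\bibitem[Gi2]{Gi2} A. Givental, \emph{Symplectic geometry of Frobenius structures}, in Frobenius Manifolds, Vieweg, 2004.

\bibitem[Gi3]{Gi3} A. Givental, \emph{Explicit reconstruction in quantum cohomology and K-theory}, Ann. Fac. Sci. Toulouse Math. 25 (2016).

\bibitem[Hu]{Hu} X. Hu, \emph{Big quantum cohomology of Fano complete intersections}, arXiv:1501.03683.

\bibitem[Ir]{Ir} H. Iritani, \emph{Quantum $D$-modules and generalized mirror transformations}, Topology 47 (2008).

\bibitem[JK]{JK} T. Johnsen, S. Kleiman, \emph{Rational curves of degree at most 9 on a general quintic threefold}, Comm. Algebra 24 (1996).

\bibitem[Ka]{Ka} S. Katz, \emph{On the finiteness of rational curves on quintic threefolds}, Compositio Math. 60 (1986).

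\bibitem[KKP]{KKP} B. Kim, A. Kresch, T. Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003).

\bibitem[LP]{LP} Y.-P. Lee, R. Pandharipande, \emph{A reconstruction theorem in quantum cohomology and quantum $K$-theory}, Amer. J. Math. 126 (2004).

\bibitem[LLY]{LLY} B. Lian, K. Liu, S.-T. Yau, \emph{Mirror principle I}, Asian J. Math. 1 (1997).

\bibitem[PZ]{PZ} A. Popa, A. Zinger, \emph{Mirror symmetry for closed, open, and unoriented Gromov-Witten invariants}, Adv. Math. 259 (2014).

\bibitem[Vo]{Vo} C. Voisin, \emph{Chow rings and decomposition theorems for families of K3 surfaces and Calabi-Yau hypersurfaces}, Geom. Topol. 16 (2012).

\bibitem[Zi]{Zi} A. Zinger, \emph{The genus 0 Gromov-Witten invariants of projective complete intersections}, Geom. Topol. 18 (2014).

\end{thebibliography}

\end{document}
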